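\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathscr P}
\newcommand{\LL}{\mathscr L}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\bw}{\mathbf w}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{\bf A Direct Proof of Exponential Convergence in Entropy and
Wasserstein Distance for McKean-Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the estimate
$$\W_2(\mu_t,\mu_\infty)^2+\Ent(\mu_t|\mu_\infty)\le c\,\e^{-\lambda t}
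\min\big\{\W_2(\mu_0,\mu_\infty)^2,\Ent(\mu_0|\mu_\infty)\big\},\quad t\ge1,$$
obtained by Ren and Wang for McKean-Vlasov SDEs. For granular media type
equations with non-convex potentials, one $\W_1$-inequality on $\R^d$ replaces
the particle system, its uniform log-Sobolev inequality and the propagation of
chaos, and the rate is more than doubled. The dissipative models, non-degenerate
or degenerate, are treated by synchronous coupling and Girsanov's theorem.
\end{abstract}

\section{Introduction}

The trend to equilibrium for nonlinear Fokker-Planck equations is usually
measured by a free energy. A basic model is the granular media type equation
\begin{equation}\label{PDE}
\partial_t\rho_t=\Div\big\{a\nabla\rho_t+\rho_t\,a\nabla(V+W\circledast\mu_t)\big\},
\qquad \mu_t(\dd x)=\rho_t(x)\dd x,
\end{equation}
where $\nabla(W\circledast\mu)(x)=\int\nabla_xW(x,y)\mu(\dd y)$. For $a=I_d$,
the free energy decays exponentially under convexity assumptions by Carrillo,
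McCann and Villani \cite{CMV}, and for a class of non-convex potentials by
Guillin, Liu, Wu and Zhang \cite{GLWZ}. Ren and Wang \cite{RW} turned to the
relative entropy $\Ent$ and the Wasserstein distance $\W_2$, and obtained
\begin{equation}\label{MAIN}
\W_2(\mu_t,\mu_\infty)^2+\Ent(\mu_t|\mu_\infty)\le c\,\e^{-\lambda t}
\min\big\{\W_2(\mu_0,\mu_\infty)^2,\Ent(\mu_0|\mu_\infty)\big\},\quad t\ge1,
\end{equation}
where $\mu_\infty$ is the equilibrium. Their main theorem,
\cite[Theorem 2.2]{RW}, concerns \eqref{PDE} with non-convex potentials. Two
companion theorems concern the laws $\mu_t=\LL_{X_t}$ for dissipative SDEs
\begin{equation}\label{SDE}
\dd X_t=b(X_t,\LL_{X_t})\dd t+\sigma(X_t)\dd\bw_t
\end{equation}
driven by a Brownian motion $\bw_t$.

The proof for \eqref{PDE} in \cite{RW} takes place on $\R^{dN}$. It uses the
$N$-particle log-Sobolev inequality of \cite{GLWZ}, which rests on Zegarlinski's
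theorem for Gibbs measures, and a log-Harnack inequality for the particles. It
returns to $\R^d$ by the propagation of chaos and the mean field limit of the
entropy. We stay on $\R^d$. For $\mu=f\mu_\infty$ put
\begin{equation}\label{DEF}
\begin{split}
&h_\mu:=W\circledast\mu-W\circledast\mu_\infty,\qquad
Q(\mu):=\tfrac12(\mu-\mu_\infty)(h_\mu),\\
&H(\mu):=\Ent(\mu|\mu_\infty)=\mu(\log f),\qquad I(\mu):=\mu(|\nabla\log f|^2).
\end{split}
\end{equation}
The free energy is $H+Q$, and for $a=I_d$ it is dissipated at the rate
$\mu(|\nabla\log f+\nabla h_\mu|^2)$. Our observation is that the smallness
parameter $r_0<1$ of \cite{GLWZ,RW} bounds the relative size of both nonlinear terms:
\begin{equation}\label{KEY}
\|\nabla h_\mu\|_\infty\le r_0\sqrt{I(\mu)},\qquad |Q(\mu)|\le r_0H(\mu).
\end{equation}
So the free energy is comparable to $H$, its dissipation is comparable to $I$,
and one concludes as for a linear equation.

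The closest argument we know is in Monmarch\'e and Reygner
\cite[Section 2.2]{MR}. They differentiate $H(\mu_t)$ for a constant diffusion
coefficient, assuming that the interaction is small relative to the log-Sobolev
constant, and they recall the comparison of free energy with relative entropy
for flat-convex energies. Neither hypothesis is made here. Both bounds in
\eqref{KEY} come from Wu's Lipschitz estimate for the Poisson equation
\cite{Wu}, which is also the starting point of \cite{GLWZ}. The second one uses
the passage from transport-information to transport-entropy inequalities of
\cite{GLWW}. We prove what we need of these results.

For the dissipative models we keep the scheme of \cite{RW}, also followed in
\cite{HKR}, which chains a $\W_2$-contraction with an entropy-cost inequality and
Talagrand's inequality. We obtain the last one by the method of Djellout, Guillin
and Wu \cite[Section 5]{DGW}. This removes the power Harnack inequality,
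hyperboundedness, curvature bound and defective log-Sobolev inequality used in
\cite[Section 4]{RW}.

Section 2 states the results. Their hypotheses depart from those printed in
\cite{RW} at three points where the proofs in \cite{RW} need the same change, and
each point is explained by an example. The examples play no role in the proofs,
which occupy Sections 3--5.

\section{Main results and examples}

Let $\PP_p$ be the space of probability measures with finite $p$-th moment, with
the Wasserstein distance $\W_p$. The letter $c$ denotes constants which may change
from line to line. We use Kantorovich duality for $\W_1$, and the formula
$\Ent(\mu|\nu)=\sup_{g\in C_b}\{\mu(g)-\log\nu(\e^g)\}$, which shows that $\Ent$ is
weakly lower semicontinuous. We also use two classical consequences of the
log-Sobolev inequality
\begin{equation}\label{LSI}
\nu(g^2\log g^2)\le\beta^{-1}\nu(|\nabla g|^2),\qquad g\in C_b^1(\R^d),\ \nu(g^2)=1,
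\end{equation}
for an absolutely continuous $\nu$. First, $\nu(\e^{s|\cdot|})<\infty$ for all $s$
(Herbst). Second, $\W_2(\mu,\nu)^2\le\beta^{-1}\Ent(\mu|\nu)$ for all $\mu$
\cite{OV,BGL}.

\subsection{Granular media type equations}

For $\mu\in\PP_1$ let $W\circledast\mu:=\int\{W(\cdot,y)-W(0,y)\}\mu(\dd y)$; the
additive constant is immaterial. Let $\Phi(\mu)$ be the probability measure
proportional to $\e^{-V-W\circledast\mu}\dd x$. We assume:
\begin{enumerate}
\item[$(H_1)$] $a\in C_b^2(\R^d;\R^d\otimes\R^d)$ is symmetric, and
$a\ge\lambda_aI_d$ with $\lambda_a>0$.
\item[$(H_2)$] $V$ and $W$ are $C^2$, $W(x,y)=W(y,x)$, $\Hess_V$ is bounded below,
and $L:=\|\Hess_W\|_\infty<\infty$.
\item[$(H_3)$] For some $b_0\in L^1_{loc}([0,\infty))$ and all $x,y,z\in\R^d$,
$$\big\la y-x,\nabla\{V+W(\cdot,z)\}(x)-\nabla\{V+W(\cdot,z)\}(y)\big\ra
\le|x-y|\,b_0(|x-y|),$$
and
$$\gamma:=\frac14\int_0^\infty t\,\e^{\frac14\int_0^tb_0(s)\dd s}\dd t<\infty,
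\qquad r_0:=L\gamma<1.$$
\item[$(H_4)$] For some $\beta>0$, the measures
$\Phi(\frac1n\sum_{i=1}^n\delta_{z_i})$, $n\ge1$, $z_i\in\R^d$, are well defined and
satisfy \eqref{LSI}.
\end{enumerate}
The measures in $(H_4)$ are the conditional laws of one particle given $n$ others
under the mean field Gibbs measure. Thus $(H_4)$ is the conditional log-Sobolev
hypothesis of \cite{GLWZ,RW}. By a solution of \eqref{PDE} we mean a
distributional solution $(\mu_t)_{t\ge0}$ which is continuous in $\PP_1$. The
associated SDE \eqref{SDE} has coefficients
\begin{equation}\label{COEF}
\sigma=\sqrt{2a},\qquad b(\cdot,\mu)=\Div a-a\nabla(V+W\circledast\mu).
\end{equation}

\begin{thm}\label{T1}
Under $(H_1)$--$(H_4)$, equation \eqref{PDE} has a unique stationary solution
$\mu_\infty$, and $\mu_\infty\in\PP_2$. Let
$\lambda:=4\lambda_a\beta(1-r_0)^2/(1+r_0)$.
\begin{enumerate}
\item[$(1)$] Every solution satisfies
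$$\W_2(\mu_t,\mu_\infty)^2+\Ent(\mu_t|\mu_\infty)\le
\Big(1+\frac1\beta\Big)\frac{1+r_0}{1-r_0}\,\e^{-\lambda t}\,\Ent(\mu_0|\mu_\infty),
\quad t\ge0.$$
\item[$(2)$] Suppose that for some positive definite matrix $G$ and some constant $K$,
\begin{equation}\label{M}
\big\la G\{b(x,\mu_\infty)-b(y,\mu_\infty)\},x-y\big\ra\le K|x-y|^2,\quad x,y\in\R^d.
\end{equation}
Then there is a constant $c$ such that every solution satisfies \eqref{MAIN}.
\end{enumerate}
\end{thm}

The rate in \cite[Theorem 2.2]{RW} is $\lambda_a\beta(1-r_0)^2<\lambda/2$. As
printed, that theorem has the sum $\W_2(\mu_0,\mu_\infty)^2+\Ent(\mu_0|\mu_\infty)$
on the right, and this estimate is contained in (1). The intended estimate is
\eqref{MAIN}, and its proof in \cite{RW} relies on the monotonicity condition
\cite[(2.2)]{RW}, which implies \eqref{M} with $G=I_d$.

Condition \eqref{M} is automatic when $a$ equals a constant matrix $a_0$ outside a
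compact set: take $G=a_0^{-1}$. But contrary to what is asserted in \cite{RW},
monotonicity does not follow from the other assumptions. For $d=1$, $a=2+\sin x$,
$V=x^2/2$ and $W=0$, the derivative $b'=-x\cos x+O(1)$ is unbounded above. We do
not know whether (2) holds without \eqref{M}.

The factor $t$ in the definition of $\gamma$ appears in \cite{GLWZ}, on which
\cite{RW} relies, but is omitted in \cite{RW}. It has to be restored.

\paragraph{Example 2.1 (The factor $t$).}
Let $d=1$, $a=1$, $V=x^2/2$, $W=-3\sin x\sin y$ and $b_0(r)=6-r$. Condition $(H_4)$
holds by bounded perturbation of a Gaussian measure. The measure
$\nu_m\propto\e^{-x^2/2+3m\sin x}\dd x$ is stationary when $\nu_m(\sin)=m$. The map
$m\mapsto\nu_m(\sin)$ is odd and bounded, with slope $\frac32(1-\e^{-2})>1$ at $0$.
So there are at least three stationary solutions. The same is true for the
potentials $V(\varepsilon x)$ and $W(\varepsilon x,\varepsilon y)$, with
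$\varepsilon b_0(\varepsilon r)$ in place of $b_0(r)$. Without the factor $t$, these
would have $r_0=O(\varepsilon)$.

\subsection{The non-degenerate case}

For the SDE \eqref{SDE} we assume, for all $x,y\in\R^d$ and $\mu,\nu\in\PP_2$:
\begin{enumerate}
\item[$(A_1)$] $\sigma$ is Lipschitz, $b$ is continuous, and
$|b(x,\mu)-b(x,\nu)|\le K\W_2(\mu,\nu)$ for a constant $K$.
\item[$(A_2)$] $\sigma\sigma^*$ has a bounded inverse, and for constants $K_2>K_1\ge0$,
$$2\la b(x,\mu)-b(y,\nu),x-y\ra+\|\sigma(x)-\sigma(y)\|_{HS}^2
\le K_1\W_2(\mu,\nu)^2-K_2|x-y|^2.$$
\end{enumerate}
Then \eqref{SDE} is strongly and weakly well-posed in $\PP_2$
\cite[Theorem 2.1]{W18}. We write $P_t^*\mu_0=\mu_t$.

\begin{thm}\label{T2}
Under $(A_1)$ and $(A_2)$, $P_t^*$ has a unique invariant measure
$\mu_\infty\in\PP_2$, and
$$\W_2(\mu_t,\mu_\infty)^2+\Ent(\mu_t|\mu_\infty)\le
\frac{c\,\e^{-(K_2-K_1)t}}{t\wedge1}\W_2(\mu_0,\mu_\infty)^2,\quad t>0,\ \mu_0\in\PP_2.$$
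If $\sigma$ is bounded, then \eqref{MAIN} holds with $\lambda=K_2-K_1$.
\end{thm}

Compared with \cite[Theorem 2.3]{RW}, we drop the curvature condition and the
assumption $\sigma\in C_b^2$, and we require $b$ to be Lipschitz in the measure.
This property follows from the monotonicity hypothesis (H2) of \cite{W18}, the
paper from which \cite{RW} takes the log-Harnack inequality. It does not follow
from the hypotheses printed in \cite{RW}, and it cannot be omitted.

\paragraph{Example 2.2 (Dependence on the measure).}
Let $R$ run over the numbers $2^{3^k}$, $k\ge1$. Choose $1$-Lipschitz functions
$\alpha_R:\R\to[1,R]$ with $\alpha_R=R$ on $(-\infty,R]$ and $\alpha_R=1$ on
$[2R,\infty)$. Choose smooth nondecreasing $1$-Lipschitz functions $\vartheta_R$
which vanish on $[0,2R]$, are constant on $[R^2,\infty]$, and satisfy
$\vartheta_R(p)\ge p-4R$ for $p\le R^2$. On $\R^2$ take $\sigma=\sqrt2I_2$ and, with
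$m=\frac12\int x_1\,\mu(\dd x)$,
$$b(x,\mu)=\big(-x_1,\ m-x_2-g(x_2,m)\big),\qquad
g(y,m):=\sum_R\vartheta_R\Big(\frac{\alpha_R(m)^2}{(R-y)^+}\Big).$$
Then the hypotheses of \cite[Theorem 2.3]{RW} hold, but
$\Ent(\mu_1|\mu_\infty)/\W_2(\mu_0,\mu_\infty)^2$ is unbounded.

\begin{proof}
The $R$-th term vanishes for $y\le R/2$, so $b$ is continuous, and smooth in $x$.
We have $(\alpha^2/r-\bar\alpha^2/\bar r)(\bar r-r)\ge-(\alpha-\bar\alpha)^2$ for
$r,\bar r>0$, and the intervals $[R,2R]$ are disjoint. Hence
$\{g(y,m)-g(\bar y,\bar m)\}(y-\bar y)\ge-(m-\bar m)^2$. This gives $(A_2)$ with
$K_1=\frac34$, $K_2=1$. The other conditions in \cite{RW} follow, since $\sigma$ is
constant and $b(0,\mu)=(0,m)$.

At equilibrium $m=0$, and $\int_0^{R-2}g(y,0)\dd y\ge R^2\log R-cR^2$. So
$A:=\{x_2\ge R-2\}$ satisfies $\mu_\infty(A)\le\e^{cR^2-R^2\log R}$. Start from the
point $(12R,R)$ with $R$ large. For $t\le1$ we have $m\ge2R$, so the second
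component of the drift is nonnegative on $\{x_2\le R-1\}$. Thus $\mu_1(A)\ge p$,
where $p>0$ is the probability that $\sqrt2$ times a real Brownian motion
oscillates by less than $1$ on $[0,1]$. Therefore
$\Ent(\mu_1|\mu_\infty)\ge pR^2\log R-cR^2$, while $\W_2(\mu_0,\mu_\infty)^2\le cR^2$.
\end{proof}

\subsection{The degenerate case}

Let $\beta>0$, and let $B$ be a $d_1\times d_2$ matrix with $BB^*$ invertible. For
$Z_t=(X_t,Y_t)\in\R^{d_1+d_2}$ and $\mu_t=\LL_{Z_t}=:P_t^*\mu_0$, consider
\begin{equation}\label{HAM}
\begin{cases}
\dd X_t=BY_t\,\dd t,\\
\dd Y_t=\sqrt2\,\dd\bw_t-\big\{B^*\nabla V(X_t,\mu_t)+\beta B^*(BB^*)^{-1}X_t+Y_t\big\}\dd t,
\end{cases}
\end{equation}
where $\nabla$ acts on $x$. For $z=(x,y)$ put $\psi(z)^2:=|x|^2+|By|^2$, and let
$\W_2^\psi(\mu,\nu)^2$ be the optimal transport cost for $\psi(z-z')^2$. The
assumption is that of \cite[Theorem 2.4]{RW}:
\begin{enumerate}
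\item[{\bf(C)}] $\nabla V$ is Lipschitz on $\R^{d_1}\times\PP_2$, and there are
constants $\theta_1,\theta_2$ with $\theta_1+\theta_2<\beta$ such that, for all
$z,z',\mu,\mu'$,
\begin{align*}
&\big\la BB^*\{\nabla V(x,\mu)-\nabla V(x',\mu')\},\ x-x'+(1+\beta)B(y-y')\big\ra\\
&\qquad\ge-\theta_1\psi(z-z')^2-\theta_2\W_2^\psi(\mu,\mu')^2.
\end{align*}
\end{enumerate}

\begin{thm}\label{T3}
Under {\bf(C)}, $P_t^*$ has a unique invariant measure $\mu_\infty\in\PP_2$. With
$\kappa:=2(\beta-\theta_1-\theta_2)/(2+2\beta+\beta^2+\sqrt{\beta^4+4})$, we have for
$t>0$ and $\mu_0\in\PP_2$
$$\W_2(\mu_t,\mu_\infty)^2+\Ent(\mu_t|\mu_\infty)\le
\frac{c\,\e^{-2\kappa t}}{(t\wedge1)^3}
\min\big\{\W_2(\mu_0,\mu_\infty)^2,\Ent(\mu_0|\mu_\infty)\big\}.$$
\end{thm}

\section{Proof of Theorem \ref{T1}}

Fix $\chi\in C_0^\infty(\R^d;[0,1])$ equal to $1$ near $0$, and put
$\chi_n:=\chi(\cdot/n)$.

\subsection{Inequalities at equilibrium}

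Since $\nabla_xW(x,\cdot)$ is $L$-Lipschitz,
\begin{equation}\label{LIP}
\|\nabla(W\circledast\mu-W\circledast\nu)\|_\infty\le L\W_1(\mu,\nu),\quad\mu,\nu\in\PP_1.
\end{equation}
By $(H_4)$, $\Phi(\delta_0)$ has all exponential moments. By \eqref{LIP}, every
$\Phi(m)$, $m\in\PP_1$, is therefore well defined and has them too. The next lemma
is the dual form of Wu's estimate \cite{Wu}.

\begin{lem}\label{L1}
Let $\nu=\Phi(m)$, and let $f\in W^{1,2}_{loc}$ be a probability density with respect
to $\nu$. Then $\W_1(f\nu,\nu)\le\gamma\,\nu(|\nabla f|)$.
\end{lem}

\begin{proof}
Let $S_t$ be the $\nu$-symmetric diffusion semigroup generated by
$A:=\Delta-\nabla(V+W\circledast m)\cdot\nabla$. Couple by reflection \cite{LR} the
diffusions started at $x$ and $y$, and let them move together once they meet.
Until then, by $(H_3)$ integrated against $m(\dd z)$, their distance $\ell_t$ has
quadratic variation $8\,\dd t$ and drift at most $b_0(\ell_t)$. Define $g$ by
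$$g(0)=0,\qquad g'(r)=\frac14\int_r^\infty t\,\e^{\frac14\int_r^tb_0(s)\dd s}\dd t.$$
Then $g'$ is positive and locally absolutely continuous, $g'(0)=\gamma$, and
$4g''+b_0g'=-r$ a.e. By the It\^o-Tanaka formula, $g(\ell_t)+\int_0^t\ell_s\dd s$ is a
nonnegative local supermartingale. Hence $\int_0^\infty\E\ell_t\,\dd t\le g(|x-y|)$.

Let $\varphi$ be bounded and $1$-Lipschitz, and put $u:=\int_0^TS_t\varphi\,\dd t$. Then
$|u(x)-u(y)|\le g(|x-y|)$. Subdividing the segment $[x,y]$ shows that $u$ is
$\gamma$-Lipschitz. Since $-Au=\varphi-S_T\varphi$,
$$\nu\big(\chi_nf\,(\varphi-S_T\varphi)\big)=\nu\big(\la\nabla(\chi_nf),\nabla u\ra\big)
\le\gamma\,\nu(|\nabla f|)+c/n.$$
Let $n\to\infty$ and then $T\to\infty$. As $S_T\varphi$ is uniformly bounded and tends
to $\nu(\varphi)$ in $L^2(\nu)$, we get
$\nu(f\varphi)-\nu(\varphi)\le\gamma\,\nu(|\nabla f|)$.
\end{proof}

\begin{lem}\label{L2}
The map $\Phi$ has a unique fixed point $\mu_\infty$ in $\PP_1$, and $\mu_\infty$
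satisfies \eqref{LSI}. The bounds \eqref{KEY} hold for $\mu=f\mu_\infty\in\PP_1$, the
first one whenever $f\in W^{1,2}_{loc}$.
\end{lem}

\begin{proof}
We apply Lemma \ref{L1} three times.

(a) By \eqref{LIP}, $f=\dd\Phi(m')/\dd\Phi(m)$ satisfies $|\nabla f|\le L\W_1(m,m')f$.
So $\W_1(\Phi(m),\Phi(m'))\le r_0\W_1(m,m')$, and Banach's theorem gives $\mu_\infty$.
Take empirical measures $m_n\to\mu_\infty$ in $\PP_1$. Then $\Phi(m_n)\to\mu_\infty$,
and \eqref{LSI} passes to the limit.

(b) For $\mu=f\mu_\infty$ with $f\in W^{1,2}_{loc}$,
$$\|\nabla h_\mu\|_\infty\le L\W_1(\mu,\mu_\infty)\le r_0\,\mu_\infty(|\nabla f|)
\le r_0\sqrt{I(\mu)}.$$

(c) Let $\varphi$ be $1$-Lipschitz with $\mu_\infty(\varphi)=0$, and put
$\Lambda(s):=\log\mu_\infty(\e^{s\varphi})$. The density $\e^{s\varphi-\Lambda(s)}$ gives
$\Lambda'(s)\le\gamma s$ for $s\ge0$. Hence
$s\mu(\varphi)\le H(\mu)+\Lambda(s)\le H(\mu)+\gamma s^2/2$. Optimizing in $s$ and
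$\varphi$, we get $\W_1(\mu,\mu_\infty)^2\le2\gamma H(\mu)$. By \eqref{LIP},
$$|Q(\mu)|\le\tfrac L2\W_1(\mu,\mu_\infty)^2\le r_0H(\mu).\qedhere$$
\end{proof}

\subsection{Entropy-cost inequality}

This subsection concerns a general SDE \eqref{SDE}, and is used again in Sections 4
and 5. Put $\bar b:=b(\cdot,\mu_\infty)$ and $H:=\Ent(\cdot|\mu_\infty)$. Suppose that
the frozen equation
\begin{equation}\label{FR}
\dd\bar X_t=\bar b(\bar X_t)\dd t+\sigma(\bar X_t)\dd\bw_t
\end{equation}
has continuous coefficients and unique global strong solutions, and that its
semigroup $\bar P_t$ leaves $\mu_\infty\in\PP_2$ invariant. We first recall a classical
bound which goes back to F\"ollmer; see \cite{Le}.

\begin{lem}\label{L3}
If $u$ is progressively measurable and
$\dd Y_t=\bar b(Y_t)\dd t+\sigma(Y_t)(\dd\bw_t+u_t\dd t)$ on $[0,T]$, then
$H(\LL_{Y_T})\le H(\LL_{Y_0})+\frac12\E\int_0^T|u_t|^2\dd t$.
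\end{lem}

\begin{proof}
Suppose first that $\int_0^T|u_t|^2\dd t$ is bounded, and let
$R:=\exp\{-\int_0^T\la u_t,\dd\bw_t\ra-\frac12\int_0^T|u_t|^2\dd t\}$. For $g\in C_b$,
Girsanov's theorem gives $\E[R\,\e^{g(Y_T)}|Y_0]=\bar P_T\e^g(Y_0)$. By Jensen's
inequality and invariance,
$$\E g(Y_T)-\frac12\E\int_0^T|u_t|^2\dd t\le\E\log\bar P_T\e^g(Y_0)
\le H(\LL_{Y_0})+\log\mu_\infty(\e^g).$$
Take the supremum over $g$. In general, switch $u$ off when $\int_0^t|u_s|^2\dd s$
reaches $n$, and use lower semicontinuity as $n\to\infty$.
\end{proof}

The next estimate is that of \cite{W18}. We use the singular drift of \cite{W11},
and compute its cost under the original probability; compare \cite{AC}.

\begin{lem}\label{L4}
Suppose that $\sigma\sigma^*$ has a bounded inverse and that, for some $K\ge0$,
$$2\la\bar b(x)-\bar b(y),x-y\ra+\|\sigma(x)-\sigma(y)\|^2_{HS}\le K|x-y|^2,\qquad
|b(x,\mu)-\bar b(x)|\le K\W_2(\mu,\mu_\infty).$$
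Then solutions of \eqref{SDE} with locally bounded second moments satisfy
$$H(\mu_T)\le\frac cT\W_2(\mu_0,\mu_\infty)^2,\qquad T\in(0,1].$$
\end{lem}

\begin{proof}
Let $\delta:=\W_2(\mu_0,\mu_\infty)$, and take $Y_0$ of law $\mu_\infty$ with
$\E|X_0-Y_0|^2=\delta^2$. Comparing $X_t$ with the solution of \eqref{FR} started at
$Y_0$, Gronwall's lemma gives $\W_2(\mu_t,\mu_\infty)\le c\delta$ for $t\le1$. So
$v_t:=b(X_t,\mu_t)-\bar b(X_t)$ satisfies $|v_t|\le c\delta$. On $[0,T)$, solve the
monotone SDE
$$\dd Y_t=\Big\{\bar b(Y_t)+v_t+\frac{X_t-Y_t}{T-t}\Big\}\dd t+\sigma(Y_t)\dd\bw_t.$$
By It\^o's formula, $\e^{-Kt}(T-t)^{-2}|X_t-Y_t|^2$ is a nonnegative local
supermartingale. Hence
$$\E|X_t-Y_t|^2\le\e^K(T-t)^2\delta^2/T^2.$$
Thus $u_t:=\{\sigma^*(\sigma\sigma^*)^{-1}\}(Y_t)\{v_t+\frac{X_t-Y_t}{T-t}\}$ satisfies
$\E|u_t|^2\le c\delta^2/T^2$, and Lemma \ref{L3} gives $H(\LL_{Y_t})\le c\delta^2/T$ for
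$t<T$. Since $Y_t\to X_T$ in probability as $t\uparrow T$, the claim follows by lower
semicontinuity.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We return to the coefficients \eqref{COEF}, and first recall the link between
\eqref{PDE} and \eqref{SDE}. For $m\in\PP_1$, the elliptic diffusion with drift
$b(\cdot,m)$ has locally Lipschitz coefficients and is symmetric with respect to
$\Phi(m)$. Since $\chi_n\to1$ with Dirichlet energy tending to $0$, it is recurrent
\cite[Theorem 1.6.3]{FOT}. So it does not explode, and $\Phi(m)$ is its only invariant
probability measure.

Given a solution $(\mu_t)$, put $h_t:=h_{\mu_t}$. Then
$b(\cdot,\mu_t)=\bar b-a\nabla h_t$, and $\nabla h_t$ is bounded on bounded time
intervals by \eqref{LIP}. By Girsanov's theorem, the linear SDE with this drift does
not explode either. For a well-posed SDE with continuous coefficients, the forward
equation has only one probability solution with a given initial law
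(\cite[Chapter 4, Proposition 9.19]{EK}, applied in space-time). Hence
$\mu_t=\LL_{X_t}$ for a solution of \eqref{SDE}. In particular, the stationary
solutions are the fixed points of $\Phi$, so $\mu_\infty$ is the only one.

\begin{proof}[Proof of $(1)$]
Assume $H(\mu_0)<\infty$. Lemma \ref{L3} with $u_t=-\frac12(\sigma\nabla h_t)(X_t)$ shows
that $H(\mu_t)<\infty$ for all $t$, and that
$\limsup_{s\downarrow0}H(\mu_s)\le H(\mu_0)$. Write $\mu_t=f_t\mu_\infty$ and $F:=H+Q$.
By \eqref{KEY},
$$(1-r_0)H\le F\le(1+r_0)H.$$
The usual dissipation identity, justified in Lemma \ref{L5} below, reads
\begin{equation}\label{DIS}
F(\mu_t)-F(\mu_s)=-\int_s^t\mu_r(\la a\zeta_r,\zeta_r\ra)\dd r,\qquad
\zeta_r:=\nabla\log f_r+\nabla h_r,\quad0<s<t.
\end{equation}
By \eqref{KEY} and the triangle inequality,
$\|\zeta_t\|_{L^2(\mu_t)}\ge(1-r_0)\sqrt{I(\mu_t)}$. Moreover, \eqref{LSI} for
$\mu_\infty$ means $I\ge4\beta H$. So, for a.e.\ $t$,
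$$\frac{\dd}{\dd t}F(\mu_t)\le-\lambda_a(1-r_0)^2I(\mu_t)
\le-4\lambda_a\beta(1-r_0)^2H(\mu_t)\le-\lambda F(\mu_t).$$
Hence $(1-r_0)H(\mu_t)\le(1+r_0)\e^{-\lambda(t-s)}H(\mu_s)$. Let $s\downarrow0$, and use
$\W_2(\mu_t,\mu_\infty)^2\le\beta^{-1}H(\mu_t)$.
\end{proof}

\begin{proof}[Proof of $(2)$]
If $\mu_0\notin\PP_2$, then $\W_2(\mu_0,\mu_\infty)=\infty$ and (1) suffices. Otherwise
the second moments are locally bounded, by \eqref{M} and the boundedness of
$\nabla h_t$. A linear change of coordinates preserves $\Ent$ and changes $\W_2$ by
bounded factors. In the coordinates $G^{1/2}x$, Lemma \ref{L4} applies by \eqref{M},
\eqref{LIP} and $(H_1)$. So $H(\mu_1)\le c\W_2(\mu_0,\mu_\infty)^2$. Applying (1) from
time $0$ and from time $1$ gives \eqref{MAIN}.
\end{proof}

It remains to justify the integration by parts behind \eqref{DIS}.

\begin{lem}\label{L5}
Let $(\mu_t)$ be a solution with $H(\mu_t)<\infty$ for all $t$. For $0<s<t$ we have
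$\int_s^tI(\mu_r)\dd r<\infty$, and \eqref{DIS} holds.
\end{lem}

\begin{proof}
Since $a$ is Lipschitz and elliptic and the drift is locally bounded, $f$ is
continuous for positive times and belongs to $L^2_{loc}((0,\infty);W^{1,2}_{loc})$
\cite[Corollary 3.9]{BKR}. Set $\nabla\log f=0$ on $\{f=0\}$. In weak form, \eqref{PDE} is
\begin{equation}\label{WEAK}
\frac{\dd}{\dd r}\mu_\infty(f_r\varphi)
=-\mu_\infty\big(\la a(\nabla f_r+f_r\nabla h_r),\nabla\varphi\ra\big).
\end{equation}
For $N>1$ let $l_N(u):=\log\frac{u+1/N}{u+N}$ and $\Psi_N(u):=\int_1^ul_N$. The function
$l_N$ is bounded and Lipschitz on $[0,\infty)$, and
$$0<l_N'(u)\uparrow1/u\ \text{ as }N\uparrow\infty,\qquad
u|l_N(u)|\le N,\qquad l_N^2\le N^3l_N'.$$
Test \eqref{WEAK} with $\chi_n^2l_N(f)$. With $\iint$ denoting integration over
$[s,t]\times\R^d$ against $\dd r\,\dd\mu_\infty$,
$$\mu_\infty\big(\chi_n^2\{\Psi_N(f_t)-\Psi_N(f_s)\}\big)
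=-\iint\big\la a(\nabla f+f\nabla h),\
\chi_n^2l_N'(f)\nabla f+2\chi_nl_N(f)\nabla\chi_n\big\ra.$$
Let $D_n:=\iint\chi_n^2l_N'(f)\la a\nabla f,\nabla f\ra$. By the Cauchy-Schwarz inequality,
the terms containing $\nabla\chi_n$ are bounded by $c_N(1+\sqrt{D_n})/n$. The other term
containing $\nabla h$ is bounded by $c\sqrt{D_n}$, with $c$ independent of $N$. The left
side is bounded in $n$, hence so is $D_n$. Letting $n\to\infty$, we obtain the same
identity with $\chi_n$ replaced by $1$.

Next, $\mu_\infty(f_r)=1$ gives
$$0\le\mu_\infty(\Psi_N(f_r))=\mu_\infty\Big(\int_1^{f_r}(f_r-u)l_N'(u)\dd u\Big)
\uparrow H(\mu_r).$$
So $D:=\lim_nD_n$ satisfies $D\le H(\mu_s)+c\sqrt D$ for every $N$. Letting $N\to\infty$,
we get $\int_s^tI(\mu_r)\dd r<\infty$ and
\begin{equation}\label{DH}
H(\mu_t)-H(\mu_s)=-\int_s^t\mu_r(\la a\zeta_r,\nabla\log f_r\ra)\dd r.
\end{equation}

As $\zeta$ is now integrable, \eqref{WEAK} extends by cut-off to Lipschitz $\varphi$. The
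symmetry of $W$ gives $Q(\mu_q)-Q(\mu_p)=\frac12(\mu_q-\mu_p)(h_p+h_q)$. Use
\eqref{WEAK} with $\varphi=\frac12(h_p+h_q)$ on each interval $[p,q]$ of a partition of
$[s,t]$. By \eqref{LIP}, $r\mapsto\nabla h_r$ is continuous in the uniform norm, so
refining the partition yields
$$Q(\mu_t)-Q(\mu_s)=-\int_s^t\mu_r(\la a\zeta_r,\nabla h_r\ra)\dd r.$$
Adding this to \eqref{DH} proves \eqref{DIS}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We begin with Talagrand's inequality, by the argument of \cite[Section 5]{DGW}. No
ellipticity is needed.

\begin{lem}\label{L6}
In the setting of \eqref{FR}, suppose that $\sigma$ is bounded and that, for some $k>0$,
$$2\la\bar b(x)-\bar b(y),x-y\ra+\|\sigma(x)-\sigma(y)\|^2_{HS}\le-k|x-y|^2.$$
Then $\W_2(\mu,\mu_\infty)^2\le2k^{-1}\|\sigma\|_\infty^2H(\mu)$ for all $\mu$.
\end{lem}

\begin{proof}
By truncation, we may assume that $\mu=f\mu_\infty$ with $\log f$ bounded. Let $\bar X$
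be a stationary solution of \eqref{FR}, in the filtration generated by $\bar X_0$ and
$\bw$. Fix $T>0$ and put $\Q:=f(\bar X_T)\mathbb P$, so that $\bar X_T$ has law $\mu$ under
$\Q$. By martingale representation, the density process of $\Q$ satisfies
$\dd M_t=M_t\la u_t,\dd\bw_t\ra$ for some $u$. Then $\tilde\bw_t:=\bw_t-\int_0^tu_s\dd s$
is a $\Q$-Brownian motion, and
$$H(\mu)=\E_\Q\log M_T=\E[M_0\log M_0]+\frac12\E_\Q\int_0^T|u_t|^2\dd t
\ge\frac12\E_\Q\int_0^T|u_t|^2\dd t.$$
Let $Y$ solve \eqref{FR} driven by $\tilde\bw$, with $Y_0=\bar X_0$. Under $\Q$, the drift
of $|\bar X_t-Y_t|^2$ is at most
$$-k|\bar X_t-Y_t|^2+2\|\sigma\|_\infty|u_t||\bar X_t-Y_t|\le k^{-1}\|\sigma\|_\infty^2|u_t|^2.$$
So the law $\nu_T$ of $Y_T$ under $\Q$ satisfies
$\W_2(\mu,\nu_T)^2\le2k^{-1}\|\sigma\|_\infty^2H(\mu)$. The law of $Y_0$ under $\Q$ is at
most $\|f\|_\infty\mu_\infty$. Hence synchronous coupling gives
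$\W_2(\nu_T,\mu_\infty)^2\le c\e^{-kT}$ with $c$ independent of $T$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By It\^o's formula and $(A_2)$ for two solutions with the same noise,
$$\W_2(P_t^*\mu,P_t^*\nu)^2\le\e^{-(K_2-K_1)t}\W_2(\mu,\nu)^2.$$
The commuting contractions $P_t^*$ of $\PP_2$ have a unique common fixed point
$\mu_\infty$. It is invariant for \eqref{FR}, because the stationary solution of
\eqref{SDE} solves \eqref{FR}. Use the contraction on $[0,t-T]$ and Lemma \ref{L4} on
$[t-T,t]$, where $T=t\wedge1$. This proves the first assertion. If $\sigma$ is bounded,
Lemma \ref{L6} with $k=K_2$ gives $\W_2(\mu_0,\mu_\infty)^2\le cH(\mu_0)$, and
\eqref{MAIN} follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Write $b=(b^{(1)},b^{(2)})$ for the drift in \eqref{HAM}. It is Lipschitz, so \eqref{HAM}
is well-posed.

\subsection{Contraction and Talagrand inequality}

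Taking $x=x'$ and $\mu=\mu'$ in {\bf(C)} shows $\theta_1\ge0$, and taking $z=z'$ shows
$\theta_2\ge0$. Let $\Pi$ be the orthogonal projection onto $\ker B$. We complete the
quadratic form of \cite{RW} to the Euclidean norm
$$|(x,y)|_*^2:=(1+\beta+\beta^2)|x|^2+2\la x,By\ra+(1+\beta)|By|^2+|\Pi y|^2.$$
The matrix $\big(\begin{smallmatrix}1+\beta+\beta^2&1\\1&1+\beta\end{smallmatrix}\big)$
is positive definite, with largest eigenvalue
$\Gamma=\frac12(2+2\beta+\beta^2+\sqrt{\beta^4+4})$. Since
$\kappa=(\beta-\theta_1-\theta_2)/\Gamma\le1$,
\begin{equation}\label{NORM}
\kappa|z|_*^2\le(\beta-\theta_1-\theta_2)\psi(z)^2+|\Pi y|^2.
\end{equation}
Put $p=x-x'$, $q=B(y-y')$ and $J=BB^*\{\nabla V(x,\mu)-\nabla V(x',\mu')\}$. Using
$\Pi B^*=0$ and then {\bf(C)},
\begin{align*}
&\la b(z,\mu)-b(z',\mu'),z-z'\ra_*+|\Pi(y-y')|^2\\
&\quad=(1+\beta+\beta^2)\la p,q\ra+|q|^2-\la p+(1+\beta)q,\ J+\beta p+q\ra\\
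&\quad=-\beta(|p|^2+|q|^2)-\la J,\ p+(1+\beta)q\ra\\
&\quad\le-(\beta-\theta_1)\psi(z-z')^2+\theta_2\W_2^\psi(\mu,\mu')^2.
\end{align*}
For two solutions $Z,Z'$ with the same noise we have
$\W_2^\psi(\mu_t,\mu_t')^2\le\E\psi(Z_t-Z_t')^2$. So \eqref{NORM} gives
$\E|Z_t-Z_t'|_*^2\le\e^{-2\kappa t}\E|Z_0-Z_0'|_*^2$. As in Section 4, there is a unique
invariant measure $\mu_\infty\in\PP_2$, and
\begin{equation}\label{CON}
\W_2(\mu_t,\mu_\infty)^2\le c\,\e^{-2\kappa t}\W_2(\mu_0,\mu_\infty)^2.
\end{equation}
With $\mu=\mu'=\mu_\infty$, the same computation shows that Lemma \ref{L6} applies with
$k=2\kappa$, in coordinates orthonormal for $|\cdot|_*$. Hence
\begin{equation}\label{TAL}
\W_2(\mu_0,\mu_\infty)^2\le cH(\mu_0).
\end{equation}

\subsection{Entropy-cost inequality and conclusion}

We steer the initial displacement to zero by a polynomial control, as in
\cite{GW,RW}. Let $T\in(0,1]$. Take $\bar Z_0$ of law $\mu_\infty$ optimally coupled with
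$Z_0$, and put $(\xi_0,\eta_0):=Z_0-\bar Z_0$. Define
$$\eta_t:=\Big(1-\frac tT\Big)\eta_0-\frac{6t(T-t)}{T^3}B^*(BB^*)^{-1}
\Big(\xi_0+\frac T2B\eta_0\Big),\qquad\xi_t:=\xi_0+\int_0^tB\eta_s\,\dd s.$$
Then $(\xi_T,\eta_T)=0$, and $|\xi_t|+|\eta_t|+|\eta_t'|\le cT^{-2}|Z_0-\bar Z_0|$ on
$[0,T]$. The process $\bar Z_t:=Z_t-(\xi_t,\eta_t)$ ends at $Z_T$, and solves the equation
of Lemma \ref{L3} with
$$\sqrt2\,u_t=b^{(2)}(Z_t,\mu_t)-b^{(2)}(\bar Z_t,\mu_\infty)-\eta_t'.$$
By the Lipschitz continuity of $b$ and \eqref{CON},
$\E|u_t|^2\le cT^{-4}\W_2(\mu_0,\mu_\infty)^2$. Lemma \ref{L3} therefore gives
$$H(\mu_T)\le cT^{-3}\W_2(\mu_0,\mu_\infty)^2.$$
For $t>0$, apply this on $[t-T,t]$ with $T=t\wedge1$, and then use \eqref{CON} and
\eqref{TAL}. This proves Theorem \ref{T3}.\qed

\end{document}
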